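\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ind}{\mathrm{I}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Almost fair splittings at the optimal degree bound]{Almost fair splittings by independent sets\\ at the optimal degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and let $G$ be a graph of maximum degree $\Delta<q$. We show that every partition of the vertex set of $G$ has a balanced almost fair splitting by $q$ independent sets. The degree bound is optimal. The local condition of Black, Cetin, Frick, Pacun, and Setiabrata can require $q$ to be quadratic in~$\Delta$, and arguments through strong colorings require $q\ge 2\Delta$. Our result extends to every integer $q$ that is at least the first prime power above~$\Delta$, and thus to all $q \ge \Delta+O(\Delta^{0.525})$. It follows from a new topological criterion, which asks the links of the deleted join for only half of the connectivity that they would have in a Cohen--Macaulay complex.
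\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with vertex set $V=V_1\sqcup\dots\sqcup V_m$. Pairwise disjoint sets $S_1,\dots,S_q\subset V$ form an \emph{almost fair splitting} if
$$|S_i\cap V_j|\ge\Big\lfloor\frac{|V_j|+1}{q}\Big\rfloor-1 \qquad\text{and}\qquad \Big|V_j\setminus\bigcup_i S_i\Big|\le q-1$$
for all $i$ and~$j$. They form a \emph{fair splitting} if $|S_i\cap V_j|\ge\lfloor |V_j|/q\rfloor$ for all $i$ and~$j$. A splitting is \emph{balanced} if the sizes of the $S_i$ differ by at most one. We ask how large $q$ has to be, in terms of the maximum degree $\Delta=\Delta(G)$, for an almost fair splitting by independent sets to exist.

These notions are due to Black, Cetin, Frick, Pacun, and Setiabrata~\cite{black}, who built on work of Aharoni et al.~\cite{aharoni2017} and of Alishahi and Meunier~\cite{alishahi} on paths and cycles. Their main result~\cite[Thm.~1.2]{black} produces an almost fair splitting whenever the $q$-fold deleted join $\Ind(G)^{*q}_\Delta$ of the independence complex has no equivariant map to a certain sphere. By a theorem of Engstr\"om~\cite{engstrom}, this applies if $q$ is a prime power and $2N(v)+N^2(v)<q$ for every vertex~$v$, where $N(v)$ and $N^2(v)$ count the vertices at distance one and two from~$v$. In terms of the degree alone this asks for $q>\Delta(\Delta+1)$. Engstr\"om's result was recently improved to $q>2\Delta$ by Blagojevi\'c and Blagojevi\'c~\cite{blagojevic2026} for graphs whose blocks are chordal graphs or cycles.

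For general graphs the best bounds that we know of come from strong colorings. Cut each $V_j$ into sets of size $q$ and a remainder, and look for a proper $q$-coloring that is injective on each of these sets. This yields a fair splitting. Haxell showed that such a coloring exists for $q\ge3\Delta-1$~\cite{haxell2004} and for $q\ge(\frac{11}{4}+o(1))\Delta$~\cite{haxell2008}, and $q\ge2\Delta$ is conjectured to suffice; see~\cite{abz}, and see Haviv~\cite{haviv} for applications to fair division. This approach cannot go below~$2\Delta$, since Szab\'o and Tardos~\cite{szabo} constructed graphs with parts of size $2\Delta-1$ in which no independent set meets every part. In contrast, $\Delta+1$ colors suffice for a single part by the Hajnal--Szemer\'edi theorem~\cite{hajnal}; Barman and Viswanathan~\cite{barman} give an approximate version for a single weight function.

We show that for almost fair splittings and prime powers~$q$ the threshold is $\Delta+1$, for any number of parts of any sizes.

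\begin{theorem}
\label{thm:main}
Let $G$ be a graph with vertex set $V_1\sqcup\dots\sqcup V_m$, and let $q>\Delta(G)$ be a prime power. Then there is a balanced almost fair splitting by $q$ independent sets. The same holds for every integer $q$ for which some prime power $r$ satisfies $\Delta(G)<r\le q$.
\end{theorem}

The inequality $q>\Delta(G)$ cannot be weakened. Moreover, the hypothesis of~\cite[Thm.~1.2]{black} fails for every graph with a vertex of degree $q-1$; see Remark~\ref{rem:comparison}. We thus need a different criterion. A face $\sigma$ of the deleted join $K^{*q}_\Delta$ of a simplicial complex $K$ consists of $q$ pairwise disjoint faces of~$K$. Denote by $u(\sigma)$ the number of vertices of $K$ that lie in none of them.

\begin{theorem}
\label{thm:criterion}
Let $q$ be a power of a prime~$p$, and let $K$ be a simplicial complex. Suppose that every face $\sigma$ of $K^{*q}_\Delta$, including the empty face, satisfies
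\begin{equation}
\label{eq:half}
\widetilde H_i(\lk\sigma;\F_p)=0\qquad\text{for all } i<\frac{u(\sigma)}{2}-1.
\end{equation}
Then every partition of the vertex set of $K$ has a balanced almost fair splitting by $q$ faces of~$K$.
\end{theorem}

With $u(\sigma)$ in place of $u(\sigma)/2$, condition~\eqref{eq:half} would be a Cohen--Macaulay condition. The factor $\frac12$ is what allows us to reach $q=\Delta+1$. Our methods have the following consequences:

\begin{compactenum}[(1)]
\item\label{it:threshold} The least integer $q$ from which on all graphs of maximum degree at most $\Delta$ have almost fair splittings by $q$ independent sets is $\Delta+O(\Delta^{0.525})$. It is exactly $\Delta+1$ if $\Delta+1$ is a prime power.
\item\label{it:coloring} If $\Delta+1$ is a prime power, then for every $q>\Delta$ there is a proper $q$-coloring in which each color appears at least $\lfloor(|V_j|-\Delta)/q\rfloor$ times in each~$V_j$.
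\item\label{it:haxell} If $\Delta+1$ is a prime power and $|V_j|\ge(\Delta+1)(k_j-1)+2\Delta$ for all~$j$, then there are $\Delta$ pairwise disjoint independent sets, each with $k_j$ vertices in every~$V_j$. With one vertex fewer in each part there need not be even one such set.
\end{compactenum}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:links} illustrates condition~\eqref{eq:half} in the simplest case and verifies it for graphs. We prove Theorem~\ref{thm:criterion} in Section~\ref{sec:proof}, and Theorem~\ref{thm:main} together with Items~(\ref{it:threshold})--(\ref{it:haxell}) in Section~\ref{sec:consequences}. Section~\ref{sec:rem} describes the cases that remain open.

\section{Preliminaries}
\label{sec:prel}

For background see Matou\v sek~\cite{matousek} and Bj\"orner~\cite{bjorner}. Graphs and complexes are finite, every simplicial complex contains the empty face, and prime powers are at least~$2$. We write $[c\in A]$ for the number that is $1$ if $c\in A$ and $0$ otherwise.

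\medskip
\noindent\textbf{Links and homological connectivity.} The link of a face $\sigma$ in a simplicial complex $X$ is $\lk\sigma=\{\tau : \tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in X\}$. Homology has coefficients in $\F_p$ for a fixed prime~$p$. We put
$$\eta(X)=\min\{i+1 : \widetilde H_i(X)\ne0\},$$
with $\eta(X)=\infty$ if $X$ is acyclic. Thus $\eta(\{\emptyset\})=0$, a complex with a vertex has $\eta\ge1$, and $\eta(S^{n-1})=n$. Condition~\eqref{eq:half} says that $\eta(\lk\sigma)\ge u(\sigma)/2$. The K\"unneth formula for joins gives $\eta(X*Y)=\eta(X)+\eta(Y)$. Links in a join are joins of links.

\medskip
\noindent\textbf{Deleted joins as partial colorings.} Let $K$ be a simplicial complex on~$V$, and let $\Gamma$ be a set of $q$ colors. A face of $K^{*q}_\Delta$ is a family $\sigma=(\sigma_c)_{c\in\Gamma}$ of pairwise disjoint faces of~$K$, regarded as the subset $\{(v,c) : v\in\sigma_c\}$ of $V\times\Gamma$. We say that the vertices in $\sigma_c$ have color~$c$, and that the remaining $u(\sigma)$ vertices are uncolored. If $K$ is the complex $\Ind(G)$ of independent sets of~$G$, then these faces are the proper partial colorings of~$G$. For $q=p^a$ we take $\Gamma=(\Z/p)^a$, which acts on $K^{*q}_\Delta$ by translating colors.

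\medskip
\noindent\textbf{Equivariant maps.} We will use the following Borsuk--Ulam type theorem.

\begin{theorem}[Volovikov~\cite{volovikov}]
\label{thm:volovikov}
Let $\Gamma=(\Z/p)^a$ act on a nonempty finite cell complex $N$ and on the sphere~$S^{n}$, in both cases with no point fixed by all of~$\Gamma$. If $\widetilde H_i(N;\F_p)=0$ for all $i\le n$, then there is no $\Gamma$-equivariant map $N\longrightarrow S^n$.
\end{theorem}

\noindent\textbf{Equitable packings.} Let $V_1,\dots,V_m$ be pairwise disjoint sets. Pairwise disjoint subsets $S_1,\dots,S_q$ of $\bigcup_j V_j$ form an \emph{equitable packing of type} $(n_1,\dots,n_m)$ if the sizes $|S_1|,\dots,|S_q|$ differ by at most one, and for each $j$ the numbers $|S_1\cap V_j|,\dots,|S_q\cap V_j|$ differ by at most one and sum to~$n_j$.

\begin{remark}
\label{rem:packing}
Parts with fewer than $q-1$ vertices impose no condition on an almost fair splitting. For the other parts let $n_j=|V_j|-q+1$. Since $\lfloor n_j/q\rfloor=\lfloor(|V_j|+1)/q\rfloor-1$, an equitable packing of this type in these parts is a balanced almost fair splitting of the whole partition.
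\end{remark}

\section{A first example and links of partial colorings}
\label{sec:links}

To see why~\eqref{eq:half} is the relevant condition, consider two colors and a single part of size $2k+1$. We want a coloring that uses both colors at least $k$ times. Condition~\eqref{eq:half} implies that every partial coloring extends to a full one, and that the link of $\sigma$ is connected if $u(\sigma)\ge3$. By induction on the number of vertices on which they differ, any two full colorings are then connected by steps that recolor at most two vertices. Two consecutive colorings agree on at least $2k-1$ vertices, so some color appears at least $k$ times in both. If the desired coloring did not exist, then each coloring would have exactly one such color, and this color would never change. This is absurd, because we can walk from a coloring to the one with the two colors exchanged.

Section~\ref{sec:proof} extends this argument to $q$ colors and $m$ parts. First we verify~\eqref{eq:half} for graphs. For a graph $H$ with a finite list of colors $L(v)$ at each vertex, let $X(H,L)$ be the complex of proper partial colorings from these lists. The next proof is a variant of Meshulam's edge deletion argument for independence complexes~\cite{meshulam}.

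\begin{lemma}
\label{lem:lists}
If $H$ has $n$ vertices and $|L(v)|>\deg_H(v)$ for all~$v$, then $\eta(X(H,L))\ge n/2$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, and write $X=X(H,L)$. If there are no edges, then $X$ is a join of $n$ nonempty discrete sets, so $\eta(X)\ge n$.

Otherwise choose an edge~$vw$, and let $X'=X(H-vw,L)$. The faces of $X'$ that are not in $X$ give $v$ and $w$ the same color $c\in L(v)\cap L(w)$. They are precisely the sets $\{(v,c),(w,c)\}\cup\tau$ with $\tau$ in $X_c=X(H-v-w,L_c)$, where $L_c$ is obtained by removing $c$ from the list of every vertex adjacent to $v$ or~$w$. A vertex that loses a color also loses a neighbor. Hence the induction hypothesis gives $\eta(X_c)\ge n/2-1$, as well as $\eta(X')\ge n/2$.

The relative chain complex of $(X',X)$ is the direct sum of the augmented chain complexes of the~$X_c$, shifted up by two. We obtain an exact sequence
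$$\bigoplus_{c}\widetilde H_{i-1}(X_c)\cong H_{i+1}(X',X)\longrightarrow\widetilde H_i(X)\longrightarrow\widetilde H_i(X').$$
For $i+1<n/2$ both outer terms vanish, and so does the middle one.
\end{proof}

\begin{corollary}
\label{cor:links}
If $q>\Delta(G)$, then every face of $\Ind(G)^{*q}_\Delta$ satisfies~\eqref{eq:half}.
\end{corollary}

\begin{proof}
Given a face~$\sigma$, let $H$ be the subgraph induced on the uncolored vertices, and let $L(v)$ consist of the colors that $\sigma$ does not use on any neighbor of~$v$. Then $\lk\sigma=X(H,L)$, and
$|L(v)|\ge q-(\deg_G(v)-\deg_H(v))>\deg_H(v)$.
\end{proof}

The factor $\frac12$ cannot be improved. If $G$ is a disjoint union of $t$ cliques of size~$q$, and $\sigma$ colors all but two vertices of each clique, then $u(\sigma)=2t$ and $\lk\sigma\simeq S^{t-1}$.

\section{Proof of the topological criterion}
\label{sec:proof}

The main step is a labeling lemma. It is in the spirit of the $\Z/p$-Tucker lemma~\cite{ziegler} and of the topological Hall theorem~\cite{aharoni2000, meshulam}, but its hypothesis concerns only the links of certain faces. In applications $T_j(\sigma)$ will be the set of colors that have already received their share of~$V_j$.

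\begin{lemma}
\label{lem:labeling}
Let $\Gamma=(\Z/p)^a$ have order $q\ge2$ and act simplicially on a simplicial complex~$X$. Suppose that subsets $T_1(\sigma),\dots,T_m(\sigma)\subset\Gamma$, where $m\ge1$, are assigned to every face $\sigma$ of~$X$, including the empty face, such that
$$T_j(\sigma)\subset T_j(\tau)\ \text{ for }\sigma\subset\tau,\qquad\text{and}\qquad T_j(g\cdot\sigma)=g+T_j(\sigma)\ \text{ for } g\in\Gamma.$$
Call $\sigma$ \emph{critical} if every $T_j(\sigma)$ is either $\emptyset$ or~$\Gamma$, and the number $b(\sigma)$ of indices $j$ with $T_j(\sigma)=\emptyset$ is positive. If
$$\eta(\lk\sigma)>(q-1)\,b(\sigma)$$
for every critical face~$\sigma$, then some face $\sigma$ satisfies $T_1(\sigma)=\dots=T_m(\sigma)=\Gamma$.
\end{lemma}

\begin{proof}
Suppose there is no such face. We construct an equivariant map that contradicts Theorem~\ref{thm:volovikov}.

Let $Q$ be the order complex of the poset of all faces of~$X$. It is a cone whose apex is the empty face. Let $\Sigma$ be the simplex with vertex set~$\Gamma$, and let $\Pi=\Sigma^m$ be its $m$-fold product, a polytope of dimension $D=(q-1)m$. The group $\Gamma$ acts on $Q$ and diagonally on~$\Pi$. The only point of $\Pi$ fixed by all of $\Gamma$ is the center. The space $Q\times\Pi$ is contractible, and its cells are the products
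$$(\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_s)\times R_1\times\dots\times R_m$$
of a chain of faces of $X$ with faces of $\Sigma$, given by nonempty sets $R_j\subset\Gamma$.

Let $N$ be the union of those cells for which $T_j(\sigma_0)\not\subset R_j$ for some~$j$. Passing to a face of a cell can only enlarge $\sigma_0$ and shrink the~$R_j$, so $N$ is a subcomplex. It is $\Gamma$-invariant. Every cell of $N$ has some $R_j\ne\Gamma$, so the projection to $\Pi$ restricts to an equivariant map
\begin{equation}
\label{eq:map}
N\longrightarrow\partial\Pi\cong S^{D-1}.
\end{equation}
In particular, no point of $N$ is fixed by all of~$\Gamma$.

We claim that $H_i(Q\times\Pi,N)=0$ for all $i\le D$. The relative cellular chain complex has as its basis the cells with $T_j(\sigma_0)\subset R_j$ for all~$j$. Those with $|\sigma_0|\ge t$ span a chain subcomplex~$F_t$, and these form a finite filtration. Omitting $\sigma_0$ from a chain increases the size of its least element. Therefore
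\begin{equation}
\label{eq:graded}
F_t/F_{t+1}\cong\bigoplus_{|\sigma|=t}C(\sigma)\otimes E(T_1(\sigma))\otimes\dots\otimes E(T_m(\sigma)),
\end{equation}
where the factors are the following chain complexes.

The complex $C(\sigma)$ is spanned in degree $s$ by the chains $\sigma\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_s$, and its differential is the simplicial one without the term that omits~$\sigma$. Up to sign, this is the augmented chain complex of the barycentric subdivision of $\lk\sigma$, shifted up by one. Hence $H_s(C(\sigma))\cong\widetilde H_{s-1}(\lk\sigma)$, which vanishes for $s<\eta(\lk\sigma)$.

For $T\subset\Gamma$, the complex $E(T)$ is the relative chain complex of $(\Sigma,\Lambda_T)$, where $\Lambda_T$ is the union of the facets $\Gamma\setminus\{c\}$ with $c\in T$. If $T=\emptyset$, then $\Lambda_T$ is empty, and $E(T)$ has homology only in degree~$0$. If $T=\Gamma$, then $\Lambda_T=\partial\Sigma$, and $E(T)$ has homology only in degree $q-1$. In all other cases $\Lambda_T$ is a cone, with any element of $\Gamma\setminus T$ as its apex, and $E(T)$ has no homology.

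By the K\"unneth formula the summand of $\sigma$ in~\eqref{eq:graded} has no homology unless every $T_j(\sigma)$ is $\emptyset$ or~$\Gamma$. We assumed that they are not all equal to~$\Gamma$, so such a face $\sigma$ is critical. Its summand then has no homology in degrees below
$$\eta(\lk\sigma)+(q-1)(m-b(\sigma)),$$
and this is at least $D+1$. Thus no quotient $F_t/F_{t+1}$ has homology in degrees up to~$D$, and the claim follows from the long exact sequences of the filtration.

As $Q\times\Pi$ is contractible, the claim implies that $N$ is nonempty and $\widetilde H_i(N)=0$ for all $i\le D-1$. So the map~\eqref{eq:map} contradicts Theorem~\ref{thm:volovikov}.
\end{proof}

If $|V_j|=qk_j+q-1$ for all~$j$, then Theorem~\ref{thm:criterion} follows at once, by a pigeonhole count like those in~\cite{blagojevic2014, black}. Let $T_j(\sigma)=\{c : |\sigma_c\cap V_j|\ge k_j\}$. If $T_j(\sigma)=\emptyset$, then at least $2q-1$ vertices of $V_j$ are uncolored. Hence every critical face satisfies $\eta(\lk\sigma)\ge(q-\frac12)b(\sigma)$, and Lemma~\ref{lem:labeling} applies.

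For parts of arbitrary size, some colors have to receive one more vertex of $V_j$ than others, and these extra vertices have to be spread evenly over the colors. We record them in an auxiliary complex. For integers $e,d\ge0$ and a set $W$ of size $e+d$, let $M(e,d)$ be the simplicial complex whose faces are the pairs $(A,B)$ of disjoint subsets of $W$ with $|A|\le e$ and $|B|\le d$. Here $(A,B)$ stands for $(A\times\{1\})\cup(B\times\{0\})$. The link of $(A,B)$ is the complex $M(e-|A|,d-|B|)$ on the set $W\setminus(A\cup B)$.

\begin{lemma}
\label{lem:auxiliary}
For all $e,d\ge0$ we have $\eta(M(e,d))\ge e+\max\{0,d-1\}$ and $\eta(M(0,d))\ge d$.
\end{lemma}

\begin{proof}
There is nothing to prove if $e=d=0$. If exactly one of $e$ and $d$ is zero, then $M(e,d)$ is a nonempty simplex and $\eta=\infty$. Let $e,d\ge1$. The polytope $\{x\in[0,1]^W : \sum_c x_c=e\}$ has dimension $e+d-1$, and its boundary is the union of its faces $\{x_c=1\}$ and $\{x_c=0\}$ for $c\in W$. The faces $\{x_c=1\}$ for $c\in A$ and $\{x_c=0\}$ for $c\in B$ have a common point if and only if $(A,B)\in M(e,d)$. All intersections are convex, so $M(e,d)\simeq S^{e+d-2}$ by the nerve theorem~\cite{bjorner}. Thus $\eta(M(e,d))=e+d-1$.
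\end{proof}

By Remark~\ref{rem:packing}, the following result contains Theorem~\ref{thm:criterion}.

\begin{theorem}
\label{thm:packing}
Let $q$ and $K$ satisfy the hypotheses of Theorem~\ref{thm:criterion}. Let $V_1,\dots,V_m$ be pairwise disjoint sets of vertices of~$K$, and let $n_1,\dots,n_m$ be integers with $0\le n_j\le|V_j|-q+1$. Then there is an equitable packing of type $(n_1,\dots,n_m)$ by $q$ faces of~$K$.
\end{theorem}

\begin{proof}
Write $n_j=qk_j+s_j$ with $0\le s_j<q$. Choose integers $k_0$ and $0\le s_0<q$ such that $s_0+s_1+\dots+s_m=qk_0$. Let
$$X=K^{*q}_\Delta*M(s_0,q-s_0)*M(s_1,q-s_1)*\dots*M(s_m,q-s_m),$$
where each auxiliary complex is formed on the set~$\Gamma$, and $\Gamma$ acts on all factors by translation. A face $\tau$ of $X$ consists of a partial coloring $\sigma$ and pairs $(A_0,B_0),\dots,(A_m,B_m)$. The colors in $A_j$ are meant to receive an extra vertex of~$V_j$, and those in $B_j$ are not. Define
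\begin{align*}
T_0(\tau)&=\{c\in\Gamma : [c\in A_0]+\dots+[c\in A_m]\ge k_0\},\\
T_j(\tau)&=\{c\in\Gamma : |\sigma_c\cap V_j|+[c\in B_j]\ge k_j+1\}\qquad\text{for } 1\le j\le m.
\end{align*}
These $m+1$ labelings are monotone and equivariant.

Let $\tau$ be critical, and let $J$ be the set of all $j\ge1$ with $T_j(\tau)=\emptyset$. Denote by $u_j$ the number of uncolored vertices in~$V_j$, and put $e_j=s_j-|A_j|$ and $d_j=q-s_j-|B_j|$. By~\eqref{eq:half},
\begin{equation}
\label{eq:link}
\eta(\lk\tau)\ge\sum_{j\in J}\frac{u_j}{2}+\sum_{j=0}^m\eta(M(e_j,d_j)).
\end{equation}
For $j\in J$ every color $c$ satisfies $|\sigma_c\cap V_j|+[c\in B_j]\le k_j$. Summing over $c$ gives $|V_j|-u_j+|B_j|\le qk_j$, and so
\begin{equation}
\label{eq:count}
u_j+d_j\ge|V_j|-n_j+q\ge2q-1\qquad\text{for } j\in J.
\end{equation}

Suppose first that $T_0(\tau)=\Gamma$, so that $b(\tau)=|J|\ge1$. Then $\sum_j|A_j|\ge qk_0=\sum_j s_j$, and all $e_j$ are zero. Lemma~\ref{lem:auxiliary} together with~\eqref{eq:link} and~\eqref{eq:count} yields
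$$\eta(\lk\tau)\ge\sum_{j\in J}\Big(\frac{u_j}{2}+d_j\Big)\ge\Big(q-\frac12\Big)|J|>(q-1)\,b(\tau).$$
Now suppose that $T_0(\tau)=\emptyset$, so that $b(\tau)=|J|+1$. Then $\sum_j|A_j|\le q(k_0-1)$, that is, $\sum_j e_j\ge q$. By Lemma~\ref{lem:auxiliary} we may bound $\eta(M(e_j,d_j))$ from below by $e_j+\frac12(d_j-1)$ for $j\in J$, and by $e_j$ for all other~$j$. Hence
$$\eta(\lk\tau)\ge\sum_{j\in J}\frac{u_j+d_j-1}{2}+\sum_{j=0}^m e_j\ge(q-1)|J|+q>(q-1)\,b(\tau).$$

Lemma~\ref{lem:labeling} now provides a face $\tau$ with $T_0(\tau)=\dots=T_m(\tau)=\Gamma$. Since $\sum_j|A_j|\le\sum_j s_j=qk_0$, the equality $T_0(\tau)=\Gamma$ forces $|A_j|=s_j$ for all~$j$, and every color lies in exactly $k_0$ of the sets $A_0,\dots,A_m$. As $A_j$ and $B_j$ are disjoint, we have for $j\ge1$ that
$$|\sigma_c\cap V_j|\ge k_j+1-[c\in B_j]\ge k_j+[c\in A_j].$$
Let $S_c\subset\sigma_c$ consist of exactly $k_j+[c\in A_j]$ vertices from each~$V_j$. These are pairwise disjoint faces of~$K$. Together they contain $qk_j+s_j=n_j$ vertices of~$V_j$, and $|S_c|=k_0+k_1+\dots+k_m-[c\in A_0]$. So they form the required packing.
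\end{proof}

\begin{remark}
\label{rem:comparison}
Theorem~1.2 of~\cite{black} assumes that for some $n\ge m+1$ with $|V|\le(q-1)n+1$ there is no $\mathfrak S_q$-map $\Ind(G)^{*q}_\Delta\longrightarrow S(W_q^{\oplus n})$, where $W_q$ is the standard representation. Such a map exists as soon as some vertex $v$ has $q-1$ neighbors. We see this from Sierksma's point configuration; compare Hell~\cite{hell}.

Split $V$ into a set $C_0$ of size at most one and sets $C_1,\dots,C_n$ of size at most $q-1$, such that $v\in C_1$ and $C_2$ consists of $q-1$ neighbors of~$v$. Send $C_i$ to the $i$th vertex of a simplex in $\R^{n-1}$ and $C_0$ to its barycenter, and extend affinely to $\Ind(G)$. Suppose that a point $z$ lies in the images of the relative interiors of $q$ pairwise disjoint faces. If the $i$th barycentric coordinate of $z$ is positive, then each of these faces meets $C_0\cup C_i$, so they cover this set and contain one of its elements each. In particular, one face meets~$C_0$, and so all coordinates of $z$ are positive. The face containing $v$ then misses $C_0$ and meets~$C_2$, contradicting independence. Thus there is no $q$-fold point, and~\cite[Rem.~4.5]{black} gives the equivariant map.
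\end{remark}

\section{Consequences for graphs of bounded degree}
\label{sec:consequences}

Corollary~\ref{cor:links} and Theorem~\ref{thm:criterion} prove Theorem~\ref{thm:main} for prime powers. We reach larger values of $q$ by removing one independent set at a time.

\begin{theorem}
\label{thm:all-q}
Let $G$ be a graph, $r$ a prime power, and $q$ an integer with $\Delta(G)<r\le q$. Let $V_1,\dots,V_m$ be pairwise disjoint sets of vertices, and let $n_1,\dots,n_m$ be integers with $0\le n_j\le|V_j|-r+1$. Then there is an equitable packing of type $(n_1,\dots,n_m)$ by $q$ independent sets.
\end{theorem}

\begin{proof}
Fix $r$ and use induction on~$q$. The case $q=r$ follows from Corollary~\ref{cor:links} and Theorem~\ref{thm:packing}. Let $q>r$. Write $n_j=qk_j+s_j$ with $0\le s_j\le q-1$, and let $k=\sum_j k_j$ and $s=\sum_j s_j$.

By induction there is an equitable packing by $q-1$ independent sets that covers exactly $(q-1)k_j+s_j$ vertices of each~$V_j$. Each of its sets has $k_j$ or $k_j+1$ vertices in~$V_j$, and exactly $k_j$ if $s_j=0$. The largest set has at least $k+s/(q-1)$ vertices. It therefore has a subset $S_q$ with
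$$|S_q\cap V_j|=k_j+\varepsilon_j,\qquad 0\le\varepsilon_j\le\min\{1,s_j\},\qquad |S_q|=k+\lfloor s/q\rfloor.$$

Keep $S_q$, and apply the induction hypothesis again, now to the graph $G-S_q$, the sets $V_j\setminus S_q$, and the numbers
$$n_j'=n_j-|S_q\cap V_j|=(q-1)k_j+(s_j-\varepsilon_j).$$
These satisfy $0\le n'_j\le|V_j\setminus S_q|-r+1$. We obtain independent sets $S_1,\dots,S_{q-1}$. Since $0\le s_j-\varepsilon_j\le q-1$, each of them has $k_j$ or $k_j+1$ vertices in~$V_j$. Their sizes differ by at most one and sum to $(q-1)|S_q|+(s-q\lfloor s/q\rfloor)$, where the last term lies between $0$ and $q-1$. So each has size $|S_q|$ or $|S_q|+1$, and $S_1,\dots,S_q$ is the required packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:all-q} to the parts of size at least $q-1$, with $n_j=|V_j|-q+1$, and use Remark~\ref{rem:packing}.
\end{proof}

For $\Delta\ge1$ let $q(\Delta)$ be the least positive integer such that for all $q\ge q(\Delta)$, every vertex partition of every graph of maximum degree at most $\Delta$ has an almost fair splitting by $q$ independent sets.

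\begin{corollary}
\label{cor:threshold}
We have $\Delta+1\le q(\Delta)\le\Delta+O(\Delta^{0.525})$, and $q(\Delta)=\Delta+1$ if $\Delta+1$ is a prime power.
\end{corollary}

\begin{proof}
For $q\le\Delta$ take $q$ disjoint cliques of size $q+1$, all in one part. Any $q$ independent sets miss a vertex of each clique, so they are not an almost fair splitting. This gives the lower bound. By Theorem~\ref{thm:main}, $q(\Delta)$ is at most the least prime power above~$\Delta$. Finally, Baker, Harman, and Pintz~\cite{baker} proved that $[x-x^{0.525},x]$ contains a prime for all large~$x$.
\end{proof}

\begin{corollary}
\label{cor:coloring}
Let $G$ be a graph with vertex set $V_1\sqcup\dots\sqcup V_m$, and let $\Delta(G)<r\le q$ for a prime power~$r$. Then $G$ has a proper $q$-coloring in which every color appears at least $\lfloor(|V_j|-r+1)/q\rfloor$ times in every~$V_j$.
\end{corollary}

\begin{proof}
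Apply Theorem~\ref{thm:all-q} to the parts of size at least $r-1$, with $n_j=|V_j|-r+1$. Since $q>\Delta(G)$, the remaining vertices can be colored greedily.
\end{proof}

In particular, if $q>\Delta(G)$ is a prime power and all parts have at least $2q-1$ vertices, then there are $q$ pairwise disjoint independent sets that meet every part. This was shown in~\cite[Thm.~5.5]{black} under the assumption $q>2N(v)+N^2(v)$. Haxell's theorem~\cite{haxell2001} gives one such set as soon as all parts have $2\Delta$ vertices. For $q=\Delta+1$ the two bounds on the part size differ by one. We can close this gap by giving up one of the $q$ sets.

\begin{theorem}
\label{thm:haxell}
Let $G$ be a graph with vertex set $V_1\sqcup\dots\sqcup V_m$, let $q>\Delta(G)$ be a prime power, and let $k_1,\dots,k_m\ge1$ be integers with $|V_j|\ge qk_j+q-2$. Then there are $q-1$ pairwise disjoint independent sets, each of which has at least $k_j$ vertices in every~$V_j$.

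For all $q\ge2$ and $k\ge1$ there is a graph of maximum degree $q-1$ with parts of size $qk+q-3$ in which no independent set has $k$ vertices in every part.
\end{theorem}

\begin{proof}
Let $X$ be the join of $\Ind(G)^{*q}_\Delta$ with the discrete set~$\Gamma$. A face $\tau$ of $X$ consists of a proper partial coloring $\sigma$ and a set $Z\subset\Gamma$ with $|Z|\le1$. Put
$$T_j(\tau)=\{c\in\Gamma : |\sigma_c\cap V_j|+[c\in Z]\ge k_j\}.$$
If $T_j(\tau)=\emptyset$, then at most $q(k_j-1)-|Z|$ vertices of $V_j$ are colored, so at least $2q-2+|Z|$ are uncolored. By Corollary~\ref{cor:links} every critical face satisfies
$$\eta(\lk\tau)\ge\Big(q-1+\frac{|Z|}{2}\Big)b(\tau)+1-|Z|>(q-1)\,b(\tau).$$
Lemma~\ref{lem:labeling} gives a face with $T_j(\tau)=\Gamma$ for all~$j$. Its color classes $\sigma_c$ with $c\notin Z$ prove the first statement.

For the second statement take the graph of Szab\'o and Tardos~\cite{szabo} of maximum degree $q-1$, with parts of size $2q-3$, in which no independent set meets every part. Add $k-1$ new disjoint cliques of size $q$ to each part.
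\end{proof}

\section{Concluding remarks}
\label{sec:rem}

\begin{remark}
For $q\ge4$, Theorem~\ref{thm:main} contains~\cite[Thm.~5.3(a)]{black}, including the additional path allowed there, since those graphs have maximum degree at most $\lfloor(q-1)/2\rfloor+2<q$. It does not contain results for special graphs of degree $q$ or more, such as~\cite[Thm.~5.3(b)]{black} or the theorem of Alishahi and Meunier~\cite{alishahi} on paths.
\end{remark}

We have not settled the values $q>\Delta$ for which none of $\Delta+1,\dots,q$ is a prime power. The first such case is $\Delta=5$ and $q=6$. Our proof needs a prime power only for Theorem~\ref{thm:volovikov}, and we expect that the restriction is unnecessary.

\begin{conjecture}
For every graph $G$ and every integer $q>\Delta(G)$, every partition of the vertex set of $G$ has a balanced almost fair splitting by $q$ independent sets.
\end{conjecture}

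We also do not know whether the hypotheses of Theorem~\ref{thm:haxell} already guarantee $q$ independent sets instead of $q-1$.

\begin{thebibliography}{99}
\small

\bibitem{aharoni2017} R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl, and R.~Ziv, \emph{Fair representation by independent sets}, A Journey Through Discrete Mathematics, Springer, 2017, 31--58.

\bibitem{abz} R.~Aharoni, E.~Berger, and R.~Ziv, \emph{Independent systems of representatives in weighted graphs}, Combinatorica \textbf{27} (2007), 253--267.

\bibitem{aharoni2000} R.~Aharoni and P.~Haxell, \emph{Hall's theorem for hypergraphs}, J. Graph Theory \textbf{35} (2000), 83--88.

\bibitem{alishahi} M.~Alishahi and F.~Meunier, \emph{Fair splitting of colored paths}, Electron. J. Combin. \textbf{24} (2017), P3.41.

\bibitem{baker} R.~C. Baker, G.~Harman, and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. \textbf{83} (2001), 532--562.

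\bibitem{barman} S.~Barman and V.~Viswanathan, \emph{Equitable colorings of vertex-weighted graphs}, arXiv:2605.09320 (2026).

\bibitem{bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{black} A.~Black, U.~Cetin, F.~Frick, A.~Pacun, and L.~Setiabrata, \emph{Fair splittings by independent sets in sparse graphs}, arXiv:1809.03268 (2018).

\bibitem{blagojevic2026} M.~Blagojevi\'c and P.~V.~M. Blagojevi\'c, \emph{Tverberg graphs beyond prime powers}, arXiv:2611.41670 (2026).

\bibitem{blagojevic2014} P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler, \emph{Tverberg plus constraints}, Bull. London Math. Soc. \textbf{46} (2014), 953--967.

\bibitem{engstrom} A.~Engstr\"om, \emph{A local criterion for Tverberg graphs}, Combinatorica \textbf{31} (2011), 321--332.

\bibitem{hajnal} A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

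\bibitem{haviv} I.~Haviv, \emph{Fair allocation under conflict constraints via strong colorability}, arXiv:2607.01059 (2026).

\bibitem{haxell2001} P.~Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{haxell2004} P.~Haxell, \emph{On the strong chromatic number}, Combin. Probab. Comput. \textbf{13} (2004), 857--865.

\bibitem{haxell2008} P.~Haxell, \emph{An improved bound for the strong chromatic number}, J. Graph Theory \textbf{58} (2008), 148--158.

\bibitem{hell} S.~Hell, \emph{Tverberg's theorem with constraints}, J. Combin. Theory Ser. A \textbf{115} (2008), 1402--1416.

\bibitem{matousek} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, 2nd corrected printing, Springer, 2008.

\bibitem{meshulam} R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

\bibitem{szabo} T.~Szab\'o and G.~Tardos, \emph{Extremal problems for transversals in graphs with bounded degree}, Combinatorica \textbf{26} (2006), 333--351.

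\bibitem{volovikov} A.~Yu. Volovikov, \emph{On a topological generalization of the Tverberg theorem}, Math. Notes \textbf{59} (1996), 324--326.

\bibitem{ziegler} G.~M. Ziegler, \emph{Generalized Kneser coloring theorems with combinatorial proofs}, Invent. Math. \textbf{147} (2002), 671--691.

\end{thebibliography}

\end{document}
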